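\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quivers, Flow Trees, and Black Hole Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}

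\begin{abstract}
The positions of the centers in a supersymmetric bound state of black holes are constrained by Denef's equations, a nonlinear system attached to a quiver and a stability parameter. The split attractor flow conjecture of Denef and Moore predicts that the existence of bound states is decided by attractor flow trees. We prove this existence criterion for Denef's equations, in both directions, for any number of centers and any quiver, including quivers with scaling solutions. We deduce it from a positive flow tree formula for the symplectic volume of the space of solutions. In particular, this volume is bounded below by a count of rational log curves in a toric variety. The main point of the proof is that the volume form is a quaternionic determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Attractor flow trees compute the universal coefficients which express Donaldson--Thomas (DT) invariants of quivers in terms of attractor invariants \cite{AP,ABflow}. Arg\"uz and Bousseau \cite{AB} showed that these coefficients count rational log curves in toric varieties. The trees were invented for another geometric problem. Denef \cite{D00} introduced them to decide when a collection of black holes in $\mathcal{N}=2$ supergravity forms a bound state, and Denef and Moore \cite[\S 3]{DM} formulated the resulting criterion as the \emph{split attractor flow conjecture}. In this paper we prove this criterion for the equations which determine the positions of the black holes.

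We introduce these equations in \S\ref{sec_denef} and flow trees in \S\ref{sec_trees}. The volume formula is stated in \S\ref{sec_vol_intro}, and the existence theorem in \S\ref{sec_ex_intro}.

\subsection{Denef's equations}\label{sec_denef}
Let $I$ be a set with $m+1$ elements, and let $\omega=(\omega_{ij})_{i,j\in I}$ be a real skew-symmetric matrix. In physics, $I$ labels the black holes and $\omega_{ij}$ is the pairing of their charges. The \emph{quiver of $I$} has an arrow $i\to j$ whenever $\omega_{ij}>0$. For $\theta\in\RR^I$ and $L,R\subset I$, we write
\[
\theta(L):=\sum_{i\in L}\theta_i\,,\qquad \omega(L,R):=\sum_{i\in L,\,j\in R}\omega_{ij}\,.
\]
The space of stability parameters is $\Theta_I:=\{\theta\in\RR^I\,|\,\theta(I)=0\}$. Its \emph{walls} are the hyperplanes $\theta(L)=0$ for $\emptyset\neq L\subsetneq I$. A point on no wall is called \emph{generic}, and the connected components of the set of generic points are the \emph{chambers}.

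Let $C_I$ be the $3m$-dimensional manifold of configurations of distinct points $(x_i)_{i\in I}$ in $\RR^3$, up to translation. We set $x_{ij}:=x_i-x_j$, $r_{ij}:=|x_{ij}|$ and $u_{ij}:=x_{ij}/r_{ij}\in S^2$. \emph{Denef's equations} \cite{D00,D02} are
\begin{equation}\label{eq_denef}
\Phi_i(x):=\sum_{j\neq i}\frac{\omega_{ij}}{r_{ij}}=\theta_i\qquad\text{for all } i\in I\,.
\end{equation}
The left-hand sides define a map $\Phi=\Phi_I\colon C_I\to\Theta_I$, and we denote the space of solutions by $\cM_I^\theta:=\Phi^{-1}(\theta)$. Solutions for $\theta=0$ are called \emph{scaling solutions}. If some subset of $I$ has scaling solutions, then $\cM_I^\theta$ can be non-compact even for generic $\theta$, because the corresponding centers can come arbitrarily close to each other.

Following \cite{dBEMV}, we consider on $C_I$ the closed $2$-form and the angular momentum
\begin{equation}\label{eq_form}
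\varpi=\varpi_I:=\frac1{4\pi}\sum_{\{i,j\}}\omega_{ij}\,u_{ij}^*\vol\,,\qquad
J=J_I:=\frac12\sum_{\{i,j\}}\omega_{ij}\,u_{ij}=\frac12\sum_i\Phi_i(x)\,x_i\,,
\end{equation}
where $\vol$ is the area form of $S^2$. If $\theta$ is a regular value of $\Phi$, then $\cM_I^\theta$ is a manifold of dimension $2m$, possibly empty. We then define a measure on $\RR^3$, and its total mass, by
\begin{equation}\label{eq_mu}
\mu_I^\theta:=J_*\Big(\frac{|\varpi^m|}{m!}\Big|_{\cM_I^\theta}\Big)\,,\qquad V_I^\theta:=\mu_I^\theta(\RR^3)\,.
\end{equation}
Thus $V_I^\theta$ is the symplectic volume of the space of solutions, and $\mu_I^\theta$ is the distribution of angular momentum. If $|I|=1$, then $\cM_I^0$ is a point and $\mu_I^0$ is the Dirac mass at $0$.

\subsection{Flow trees}\label{sec_trees}
For non-empty $S\subset I$, define $w_S\in\Theta_S$ by $(w_S)_i:=\sum_{j\in S}\omega_{ij}$. The \emph{attractor flow} on $\Theta_S$ is $\theta\mapsto\theta-tw_S$, and $-w_S$ is the \emph{attractor point}.

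\begin{definition}\label{def_tree}
A \emph{splitting tree} is a rooted binary tree $T$ whose vertices are non-empty subsets of $I$, such that the root is $I$, and such that every interior vertex $S$ is the disjoint union of its two (unordered) children $S',S''$, with $\omega(S',S'')\neq0$. We allow the tree whose only vertex is $I$. Given $\theta\in\Theta_I$, we set $\theta_I:=\theta$ and define inductively, for interior vertices $S$,
\[
t_S:=\frac{\theta_S(S')}{\omega(S',S'')}\,,\qquad(\theta_{S'},\theta_{S''}):=\theta_S-t_Sw_S\in\Theta_{S'}\times\Theta_{S''}\,.
\]
We say that $T$ is a \emph{flow tree with root $\theta$} if all $t_S$ are positive. It is \emph{complete} if all its leaves are singletons.
\end{definition}

The maps $\theta\mapsto\theta_S$ are linear and surjective. We call $\theta$ \emph{very generic} if, for every vertex $S$ of every splitting tree, $\theta_S$ is generic and the line $\theta_S+\RR w_S$ meets the walls of $\Theta_S$ one at a time. This excludes finitely many hyperplanes.

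\begin{definition}
A non-empty subset $S\subset I$ is an \emph{attractor cluster} if $\cM_S^\theta\neq\emptyset$ for all generic $\theta\in\Theta_S$ close enough to the attractor point $-w_S$.
\end{definition}

Singletons are attractor clusters. If the quiver of $I$ has no oriented cycles, there are no others (Proposition \ref{prop_clusters}).

\subsection{The flow tree formula for volumes}\label{sec_vol_intro}
For $a\geq0$, let $\sigma_a$ be the rotation invariant measure of total mass $a$ on the sphere of radius $a/2$ in $\RR^3$. We write convolution of measures as a product.

\begin{mainthm}\label{thm_A}
Let $\omega$ be any real skew-symmetric matrix.
\begin{itemize}
\item[(i)] For generic regular values $\theta$, the measure $\mu_I^\theta$ is finite and depends only on the chamber of $\theta$. We use this to define $\mu_I^\theta$ and $V_I^\theta$ for all generic $\theta$.
\item[(ii)] For generic $\theta$ close enough to $-w_I$, the measure $\mu_I^*:=\mu_I^\theta$ is independent of $\theta$.
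\item[(iii)] For very generic $\theta$, we have
\begin{equation}\label{eq_main}
\mu_I^\theta=\sum_{T}\ \prod_{S\text{ interior}}\sigma_{|\omega(S',S'')|}\prod_{S\text{ leaf}}\mu_S^*\,,
\end{equation}
where the sum is over the flow trees with root $\theta$.
\end{itemize}
\end{mainthm}

The total mass of the terms of \eqref{eq_main} indexed by complete trees is the flow tree coefficient of \cite{ABflow}. By \cite{AB}, the volume $V_I^\theta$ is therefore bounded below by a weighted count of rational log curves, with equality when the quiver of $I$ has no oriented cycles. We give the precise statement in Corollary \ref{cor_curves}.

\subsection{The existence theorem}\label{sec_ex_intro}
All terms of \eqref{eq_main} are non-negative, and we show that the volume vanishes only when there are no solutions. This gives our main result.

\begin{mainthm}\label{thm_B}
Let $\omega$ be any real skew-symmetric matrix, and let $\mathfrak c\subset\Theta_I$ be a chamber. The following are equivalent.
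\begin{itemize}
\item[(i)] Denef's equations \eqref{eq_denef} have a solution for some $\theta\in\mathfrak c$.
\item[(ii)] They have a solution for every $\theta\in\mathfrak c$.
\item[(iii)] Some $\theta\in\mathfrak c$ is the root of a flow tree whose leaves are attractor clusters.
\item[(iv)] Every very generic $\theta\in\mathfrak c$ is the root of such a tree.
\end{itemize}
In particular, if a generic $\theta$ is the root of a complete flow tree, then $\cM_I^\theta\neq\emptyset$.
\end{mainthm}

The conjecture in \cite{DM} contains further assertions, which we do not prove. A physical solution must have a positive entropy function and no closed timelike curves. We obtain the first property only when the central charges are nearly aligned (Proposition \ref{prop_sugra}), and we do not study the second. We also do not address the proposed bijection between trees and connected components of $\cM_I^\theta$, or the finiteness of the number of trees when the constituents are allowed to vary.

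The proofs rest on one observation. At a point of $C_I$, the form $\varpi$ and the differential $d\Phi$ are the components of a single skew-Hermitian form over the quaternions. It follows that $\varpi^m\wedge d\Phi_1\wedge\dots\wedge d\Phi_m$ never changes sign, just as the real Jacobian of a holomorphic map never does. The same form bounds the rank of $\varpi$ along scaling solutions, however degenerate these are. This bound shows that colliding centers do not contribute to Stokes' theorem, so that the volume can change only when the configuration breaks into two distant pieces.

\subsection{Related works}
Denef and Moore \cite{DM} support their conjecture by an adiabatic argument, in which solutions are assumed to persist when the attractor flow is reversed. We prove this persistence for \eqref{eq_denef} in Corollary \ref{cor_mono}. The form $\varpi$ is due to de Boer, El-Showk, Messamah and Van den Bleeken \cite{dBEMV}, who studied in detail the cases of two and three centers.

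Manschot, Pioline and Sen \cite{MPS10,MPS11,MPS13} computed the equivariant volume and index of $\cM_I^\theta$ by localization on collinear solutions. For quivers without oriented cycles they matched the result with quiver invariants, so that in this case the numerical content of Theorem \ref{thm_A} is essentially contained in their work together with \cite{ABflow}. In the presence of scaling solutions they argued that the volume is finite and proposed a prescription for the index, which was studied further in \cite{BMP} and compared with flow trees by Alexandrov and Pioline \cite{AP}. Descombes and Pioline \cite{DP} found necessary conditions for the existence of scaling solutions and of solutions at the attractor point. It is expected \cite{AP,DP} that the latter always come from the former; we do not prove this.

Pioline and Raj \cite{PR} rewrote the fermionic integral of multi-dyon quantum mechanics in terms of $\varpi^m$ and $d\Phi$. Our identity \eqref{eq_pf} is of the same nature, and what we use is its quaternionic structure. The compactification in \S\ref{sec_boundary} is a variant of that of Fulton and MacPherson \cite{FM}. The strategy of applying Stokes' theorem on it and showing that most faces do not contribute is borrowed from the theory of configuration space integrals \cite{BT,K}.

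\section{A quaternionic form on the configuration space}\label{sec_quat}

Throughout this section $m\geq1$. We identify $\RR^3$ with the imaginary quaternions $\im\HH$. For $a,b,c\in\im\HH$, we have $\re(ab)=-a\cdot b$ and $\re(abc)=-(a\times b)\cdot c$.

\subsection{The skew-Hermitian form}
Let $E:=\HH^I/(1,\dots,1)\HH$, which is a right $\HH$-module of rank $m$. As a real vector space, $E=E_{\RR}\oplus E_{\im}$, where $E_\RR$ and $E_{\im}$ are the images of $\RR^I$ and $(\im\HH)^I$. The manifold $C_I$ is an open subset of $E_{\im}$, so $E_{\im}$ is its tangent space at every point. For $v\in E$ we write $v_{ij}:=v_i-v_j$.

\begin{definition}
For $x\in C_I$, let $B_{ij}:=\omega_{ij}x_{ij}/r_{ij}^3\in\im\HH$, so that $B_{ij}=B_{ji}$. For $v,v'\in E$, we define
\[
h_x(v,v'):=\sum_{\{i,j\}}\overline{v_{ij}}\,B_{ij}\,v'_{ij}=\sum_i\overline{v_i}\sum_{j\neq i}B_{ij}v'_{ij}\,,\qquad\beta_x:=\re h_x\,.
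\]
\end{definition}

As the $B_{ij}$ are imaginary, $h_x$ is skew-Hermitian and $\beta_x$ is a real skew-symmetric form. Since $\beta_x(v,v'q)=\re(h_x(v,v')q)$ for $q\in\HH$, the two forms have the same kernel, and it is an $\HH$-submodule of $E$.

\begin{lemma}\label{lem_blocks}
For $a,a'\in E_\RR$ and $v,v'\in E_{\im}$, we have
\[
\beta_x(a,a')=0\,,\qquad\beta_x(a,v)=\sum_ia_i\,d\Phi_i(v)\,,\qquad\beta_x(v,v')=-4\pi\,\varpi(v,v')\,.
\]
Moreover, if $\Phi(x)=0$, then $x\in\ker h_x$.
\end{lemma}

\begin{proof}
The first identity holds because the $B_{ij}$ are imaginary. The second follows from
\[
d\Phi_i(v)=-\sum_{j\neq i}B_{ij}\cdot v_{ij}=\re\sum_{j\neq i}B_{ij}v_{ij}\,.
\]
For the third, we have
\[
\re(\overline{v_{ij}}B_{ij}v'_{ij})=-B_{ij}\cdot(v_{ij}\times v'_{ij})=-\omega_{ij}\,(u_{ij}^*\vol)(v,v')\,.
\]
Finally $x_{ij}^2=-r_{ij}^2$, and so $\sum_{j\neq i}B_{ij}x_{ij}=-\Phi_i(x)$.
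\end{proof}

\subsection{Positivity}
We number $I=\{0,\dots,m\}$ and orient $\Theta_I$ by $d^m\theta:=d\theta_1\wedge\dots\wedge d\theta_m$. Consider the top degree form on $C_I$
\[
\lambda_I:=\frac{\varpi^m}{m!}\wedge\Phi^*d^m\theta\,.
\]

\begin{lemma}\label{lem_pos}
There is an orientation of $C_I$, independent of $\omega$, for which $\lambda_I\geq0$ everywhere. Moreover, $\lambda_I$ is non-zero at $x$ if and only if $h_x$ is non-degenerate.
\end{lemma}

\begin{proof}
Normalize the elements of $E_\RR$ by $a_0=0$. By Lemma \ref{lem_blocks}, we have $\beta_x=\sum_{i=1}^mda_i\wedge d\Phi_i-4\pi\varpi$ as $2$-forms on $E$. A top degree form on $E$ contains each $da_i$ once, and so
\begin{equation}\label{eq_pf}
\beta_x^{2m}=c_m\,da_1\wedge\dots\wedge da_m\wedge\lambda_I
\end{equation}
for a non-zero constant $c_m$ depending only on $m$. The left-hand side vanishes exactly when $h_x$ is degenerate. Any two non-degenerate skew-Hermitian forms on $E$ differ by an element of $GL_m(\HH)$, since each of them has the matrix $\mathrm{diag}(\mathbf i,\dots,\mathbf i)$ in a suitable basis. The group $GL_m(\HH)$ is connected, so it preserves the orientation of $E$. Hence the sign of $\beta_x^{2m}$, when it is non-zero, depends neither on $x$ nor on $\omega$.
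\end{proof}

From now on $C_I$ carries this orientation. In particular, $\varpi^m$ has constant sign on every regular fiber of $\Phi$, for the induced orientation.

\begin{lemma}\label{lem_nondeg}
If the quiver of $I$ is connected, then $\lambda_I>0$ on a dense open subset of $C_I$.
\end{lemma}

\begin{proof}
The form $\lambda_I$ is real analytic and $C_I$ is connected, so it suffices to find one $x$ with $h_x$ non-degenerate. We argue by induction on $|I|$, the condition being empty for $|I|=1$. Choose $k\in I$ such that the quiver of $I':=I\setminus\{k\}$ is connected, for instance a leaf of a spanning tree. For $x'=(x_j)_{j\in I'}$, set
\[
c:=\sum_{j\in I'}\omega_{kj}\,,\qquad p:=\sum_{j\in I'}\omega_{kj}x_j\,.
\]
The $\omega_{kj}$ are not all zero. So by induction we can fix $x'$ such that $h_{x'}$ is non-degenerate and $(c,p)\neq(0,0)$.

Put $x_k:=se$, where $e$ is a unit vector and $s\to\infty$. Then $B_{kj}=O(s^{-2})$, and
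\[
b:=\sum_{j\in I'}B_{kj}=\frac{c\,e}{s^2}+\frac{3(p\cdot e)e-p}{s^3}+O(s^{-4})\,.
\]
Hence there is $\delta>0$ such that $|b|\geq\delta s^{-3}$ for large $s$.

Let $v\in\ker h_x$, normalized by $v_{j_0}=0$ for some $j_0\in I'$, and let $v'$ be its restriction to $I'$. For $i\in I'$, we have
\[
\sum_{j\in I'\setminus\{i\}}B_{ij}v_{ij}=B_{ik}(v_k-v_i)\,.
\]
As $h_{x'}$ is non-degenerate and does not depend on $s$, this gives $|v'|=O(s^{-2})|v_k|$. The remaining equation is $bv_k=\sum_{j\in I'}B_{kj}v_j$, and its right-hand side has norm $O(s^{-4})|v_k|$. For large $s$ we obtain $v_k=0$, and then $v=0$.
\end{proof}

\subsection{The rank of $\varpi$ on the fibers}
The next lemma makes no transversality assumption.

\begin{lemma}\label{lem_rank}
Let $x\in C_I$.
\begin{itemize}
\item[(i)] The restriction of $\varpi$ to $\ker d_x\Phi$ has rank at most $2m$.
\item[(ii)] If $\Phi(x)=0$ and the points $x_i$ are not collinear, then this rank is at most $2m-4$.
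\item[(iii)] If $y\colon Z\to C_I$ is a $C^1$ map whose image consists of collinear configurations with $\Phi=0$, then $y^*\varpi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be the rank of $h_x$ over $\HH$. Then $\overline E:=E/\ker h_x$ is a symplectic real vector space of dimension $4\ell$. Let $P\subset\overline E$ be the image of $E_\RR$, and let $\rho:=\dim_\RR P$. Since $P$ generates $\overline E$ over $\HH$, we have $\rho\geq\ell$. By Lemma \ref{lem_blocks}, $P$ is isotropic and $\ker d_x\Phi$ maps into $P^\perp$. Hence the rank of $\varpi$ on $\ker d_x\Phi$ is at most
\[
\dim P^\perp/P=4\ell-2\rho\leq2\ell\leq2m\,.
\]
This proves (i).

If $\Phi(x)=0$, then $x\in\ker h_x$, and so $\ell\leq m-1$. The inequality $4\ell-2\rho>2m-4$ then forces $\rho=\ell=m-1$. In this case $\ker h_x=x\HH$ contains a non-zero vector $a\in E_\RR$. So $x=aq$ for some $q\in\HH$, and all the $x_{ij}$ are real multiples of $q$. This proves (ii).

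For (iii), locally on $Z$ we can write $u_{ij}=\epsilon_{ij}u$, with constant signs $\epsilon_{ij}$ and a map $u$ to $S^2$. Set $\kappa:=\sum_{\{i,j\}}\epsilon_{ij}\omega_{ij}$. Then $4\pi\,y^*\varpi=\kappa\,u^*\vol$ and $2J=\kappa u$. By \eqref{eq_form}, $\Phi=0$ implies $J=0$, and so $\kappa=0$.
\end{proof}

\section{Limits of solutions}\label{sec_boundary}

In this section we compactify the fibers of $\Phi$, and we show that the forms we need vanish wherever centers collide.

\subsection{The compactification}
Identify $[0,\infty]$ with $[0,1]$ by $s\mapsto s/(1+s)$. The functions
\[
u_{ij}\in S^2\,,\qquad r_{ij}\in[0,\infty]\,,\qquad r_{ij}/r_{kl}\in[0,\infty]
\]
define a smooth semialgebraic embedding of $C_I$ in a product $K$ of spheres and intervals. We identify $C_I$ with the graph of $\Phi$ in $K\times\Theta_I$, and we denote by $\Gamma$ the closure of this graph. Formula \eqref{eq_form} expresses $\varpi$ and $J$ in terms of the $u_{ij}$, so both extend smoothly to $K$.

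Let $(p,\theta)\in\Gamma$, and choose a sequence of configurations converging to it. We define a rooted tree of subsets of $I$, whose interior vertices we call \emph{nodes}. The root is the node $I$. Given a node $S$, let $d_S:=\max_{i,j\in S}r_{ij}$, and call $i,j\in S$ equivalent if $r_{ij}/d_S\to0$ along the sequence. The equivalence classes are the \emph{children} of $S$, and the children with at least two elements are again nodes. We denote by $\ch(S)$ the set of children of $S$, and we set $m_S:=|\ch(S)|-1\geq1$. Then
\begin{equation}\label{eq_sum}
\sum_{S\text{ node}}m_S=m\,.
\end{equation}

We call a node $S$ \emph{small}, \emph{finite} or \emph{large} if $d_S$ tends to $0$, to a positive real number, or to $\infty$. Every node strictly contained in a small or finite node is small. Up to translation, the configurations $(x_i/d_S)_{i\in S}$ converge to a configuration of distinct points indexed by $\ch(S)$. We denote it by
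\[
y_S\in C_{\ch(S)}\,,
\]
except that for a finite node we first rescale it to have diameter $\lim d_S$. All these data depend only on $p$, and they depend on it semialgebraically.

We equip $\ch(S)$ with the skew-symmetric matrix $(\omega(A,A'))_{A,A'\in\ch(S)}$. If $i$ and $j$ lie in distinct children $A$ and $A'$ of $S$, then $u_{ij}(p)=u_{AA'}(y_S)$.

\begin{lemma}\label{lem_limit}
Let $S$ be a node of $(p,\theta)\in\Gamma$.
\begin{itemize}
\item[(i)] If $S$ is small, then $\Phi_{\ch(S)}(y_S)=0$.
\item[(ii)] If $S$ is finite, then $\Phi_{\ch(S)}(y_S)=(\theta(A))_{A\in\ch(S)}$.
\item[(iii)] If $S$ is large, then $\theta(A)=0$ for all $A\in\ch(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be a child of $S$. By skew-symmetry,
\[
d_S\sum_{i\in A}\Phi_i(x)=\sum_{i\in A,\,j\notin A}\omega_{ij}\frac{d_S}{r_{ij}}\,.
\]
Along the sequence, the terms with $j\notin S$ tend to $0$. So the right-hand side converges to the $A$-component of $\Phi_{\ch(S)}$ at the limit configuration of diameter $1$. On the left-hand side, $\sum_{i\in A}\Phi_i(x)$ converges to $\theta(A)$. The three cases follow.
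\end{proof}

Let $U\subset\Theta_I$ be the open set of points which lie on at most one wall. By Lemma \ref{lem_limit}(iii), a point of $\Gamma$ over a chamber has no large node. If $\theta\in U$ lies on the wall $\theta(L)=0$, then the only possible large node is $I$, with children $L$ and $R:=I\setminus L$.

\begin{lemma}\label{lem_face}
The points of $\Gamma\setminus C_I$ over $U$ without small nodes form a disjoint union of sets $F_{L,R}$, one for each wall, where $F_{L,R}$ is the preimage of $U$ under
\[
S^2\times C_L\times C_R\xrightarrow{\ \Phi_L\times\Phi_R\ }\Theta_L\times\Theta_R\subset\Theta_I\,.
\]
Near $F_{L,R}$, the space $\Gamma$ is a smooth manifold with boundary $F_{L,R}$. On this boundary, with $u$ the coordinate on $S^2$,
\[
\varpi=\frac{\omega(L,R)}{4\pi}\,u^*\vol+\varpi_L+\varpi_R\,,\qquad J=\frac{\omega(L,R)}2\,u+J_L+J_R\,.
\]
\end{lemma}

\begin{proof}
A point with neither small nor large nodes lies in $C_I$. So at the points under consideration $I$ is large, with children $L$ and $R$, and the distances within $L$ and within $R$ are positive and finite.

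Fix $i_0\in L$ and $j_0\in R$. Write $x_i=u/s+z_i$ for $i\in L$ and $x_j=z_j$ for $j\in R$, where $z_{i_0}=z_{j_0}=0$, $u\in S^2$ and $s>0$. For $i\in L$ and $j\in R$, we have
\[
\frac1{r_{ij}}=\frac{s}{|u+sz_{ij}|}\,,\qquad u_{ij}=\frac{u+sz_{ij}}{|u+sz_{ij}|}\,.
\]
Thus all coordinates of $K\times\Theta_I$ extend smoothly to $s=0$. Conversely, $(s,u,z)$ are smooth functions of these coordinates near $s=0$. So $(s,u,z)$ is a chart with boundary $s=0$, and the formulas follow by setting $s=0$.
\end{proof}

\subsection{Vanishing along collisions}
We call a $C^1$ map from a connected manifold $Z$ to $\Gamma$ \emph{uniform} if the following hold: the tree and the type of each node are constant on $Z$, each $y_S$ is of class $C^1$, and each $y_S$ is either collinear everywhere or collinear nowhere.

\begin{theorem}\label{thm_vanish}
Let $Z\to\Gamma$ be a uniform map over $U$ with at least one small node.
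\begin{itemize}
\item[(i)] If $\theta$ is constant on $Z$, then $\varpi^m$ vanishes on $Z$.
\item[(ii)] For every $(m-1)$-form $\alpha$ on a neighborhood of the image of $Z$ in $\Theta_I$, the form $\varpi^m\wedge\alpha$ vanishes on $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
On $Z$ we have
\[
\varpi=\sum_{S\text{ node}}y_S^*\varpi_{\ch(S)}\,.
\]
Fix a point of $Z$, and let $N$ be the kernel of the differential of $\theta\colon Z\to\Theta_I$ at this point. We bound the rank of each summand on $N$.

If $S$ is large, then $m_S=1$ and the rank is at most $2=2m_S$. If $S$ is finite, then $dy_S(N)\subset\ker d\Phi_{\ch(S)}$ by Lemma \ref{lem_limit}(ii), and so the rank is at most $2m_S$ by Lemma \ref{lem_rank}(i). If $S$ is small, then $\Phi_{\ch(S)}\circ y_S=0$ by Lemma \ref{lem_limit}(i). By Lemma \ref{lem_rank}(ii)--(iii), the rank is then at most $2m_S-4$ if $m_S\geq2$, and it is $0=2m_S-2$ if $m_S=1$.

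By \eqref{eq_sum}, the rank of $\varpi$ on $N$ is at most $2m-2$. This proves (i). Moreover, this rank is at most $2m-4$, unless there is exactly one small node and it has two children.

For (ii), suppose first that the rank is at most $2m-4$. By linearity we can assume that $\alpha$ is the wedge product of $m-1$ of the forms $d\theta_1,\dots,d\theta_m$. Assume by contradiction that $\varpi^m\wedge\alpha$ is non-zero on a tangent subspace of dimension $3m-1$. In this subspace, the common kernel $N'$ of the $m-1$ factors of $\alpha$ has dimension $2m$, and $\varpi$ is non-degenerate on $N'$. Now $N\cap N'$ has codimension at most one in $N'$, and so $\varpi$ has rank at least $2m-2$ on it. This is a contradiction.

In the remaining case, the children of the unique small node are singletons, since otherwise they would be small nodes too. So this node is a pair $\{i,j\}$, and $\omega_{ij}=0$ by Lemma \ref{lem_limit}(i). The pair $\{i,j\}$ then contributes neither to $\varpi$ nor to $\Phi$. Hence, on $Z$, both $\varpi$ and $\theta$ are pulled back from the product of the spaces $C_{\ch(S)}$ over the other nodes $S$. This product has dimension $3m-3$, whereas $\varpi^m\wedge\alpha$ has degree $3m-1$.
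\end{proof}

\section{The wall-crossing formula for volumes}\label{sec_wall}

\subsection{Stokes' theorem}\label{sec_stokes}
We use Stokes' theorem for semialgebraic sets in the following form, see \cite{He} and \cite[\S 3]{HLTV}. Let $Y$ be an oriented semialgebraic submanifold of dimension $d$ of a Euclidean space. Then bounded subsets of $Y$ have finite volume. Moreover, there exist finitely many connected oriented semialgebraic submanifolds $Z_a\subset\overline Y\setminus Y$ of dimension $d-1$, and integers $n_a$, such that
\begin{equation}\label{eq_stokes}
\int_Yd\eta=\sum_an_a\int_{Z_a}\eta
\end{equation}
for every compactly supported smooth $(d-1)$-form $\eta$ on the ambient space. Where $\overline Y$ is a manifold with boundary, the right-hand side is the usual boundary integral.

The $Z_a$ can be replaced by the top-dimensional cells of any semialgebraic subdivision into manifolds. Semialgebraic maps are $C^1$ on the cells of a suitable subdivision. So in the applications below we can assume that the maps $Z_a\to\Gamma$ are uniform, and that each $Z_a$ lies over a single face of the arrangement of walls.

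For $f\in C^\infty(\RR^3)$ and an $(m-1)$-form $\alpha$ on an open subset of $\Theta_I$, set
\[
\eta_{f,\alpha}:=f(J)\,\frac{\varpi^m}{m!}\wedge\alpha\,.
\]
We write $\mu(f)$ for the integral of $f$ against a measure $\mu$.

\begin{lemma}\label{lem_d}
On $C_I$, we have $d\eta_{f,\alpha}=f(J)\frac{\varpi^m}{m!}\wedge\Phi^*d\alpha$. If $d\alpha$ has compact support, then
\begin{equation}\label{eq_fubini}
\int_{C_I}d\eta_{f,\alpha}=\int_{\Theta_I}\mu_I^\theta(f)\,d\alpha\,,
\end{equation}
where $\theta\mapsto\mu_I^\theta(f)$ is defined almost everywhere and is locally integrable.
\end{lemma}

\begin{proof}
Let $\xi$ be the vector field on $C_I$ generating the rotations about a unit vector $e$. By \eqref{eq_form}, $\iota_\xi\varpi$ is a non-zero constant multiple of $d(e\cdot J)$. As $\Phi$ is invariant under rotations, $\iota_\xi\Phi^*\alpha=0$. The form $\varpi^{m+1}\wedge\Phi^*\alpha$ has degree $3m+1$, and so it is zero. Contracting it with $\xi$ gives
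\[
d(e\cdot J)\wedge\varpi^m\wedge\Phi^*\alpha=0\,.
\]
Since $\varpi$ is closed, the first assertion follows.

The form $\lambda_I$ extends smoothly to $K\times\Theta_I$, so it is integrable over the preimage of any compact subset of $\Theta_I$. It is non-negative by Lemma \ref{lem_pos}, and it vanishes at the critical points of $\Phi$. The second assertion now follows from Sard's theorem and integration along the fibers.
\end{proof}

\subsection{Invariance in a chamber}

\begin{theorem}\label{thm_chamber}
For every chamber $\mathfrak c$, there exists a finite measure $\mu_I^{\mathfrak c}$ such that $\mu_I^\theta=\mu_I^{\mathfrak c}$ for all regular values $\theta\in\mathfrak c$. For every $\theta\in\mathfrak c$, regular or not, we have $\cM_I^\theta\neq\emptyset$ if and only if $\mu_I^{\mathfrak c}\neq0$.
\end{theorem}

\begin{proof}
We can assume that $m\geq1$. Each measure $\mu_I^\theta$ is finite, because $\cM_I^\theta$ is a semialgebraic submanifold of the compact set $K$. Fix a smooth function $f\geq0$.

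First let $\alpha$ have compact support in $\mathfrak c$, and apply \eqref{eq_stokes} to $Y=C_I$. Every point of $\Gamma\setminus C_I$ over $\mathfrak c$ has a small node. So all boundary terms vanish by Theorem \ref{thm_vanish}(ii), and \eqref{eq_fubini} gives $\int\mu_I^\theta(f)\,d\alpha=0$. As $\mathfrak c$ is connected, $\mu_I^\theta(f)$ is equal to a constant $c(f)\geq0$ for almost all $\theta\in\mathfrak c$.

Now let $\theta^0\in\mathfrak c$ be any regular value. Choose a Euclidean norm on $\Theta_I$, and let
\[
\nu(\theta):=\frac{\theta-\theta^0}{|\theta-\theta^0|}\in S^{m-1}\,.
\]
Let $\tau$ be a top degree form of integral $1$ on $S^{m-1}$. Let $\chi$ be a smooth function with compact support in $\mathfrak c$, equal to $1$ near $\theta^0$, and set $\alpha:=\chi\,\nu^*\tau$. Then $d\alpha$ has compact support in $\mathfrak c\setminus\{\theta^0\}$, and $\int d\alpha=\pm1$.

Embed $Y:=C_I\setminus\cM_I^{\theta^0}$ in $K\times\Theta_I\times S^{m-1}$, using $\nu\circ\Phi$ as the last coordinate. The form $\eta_{f,\alpha}$ extends smoothly to this product. Since $\theta^0$ is a regular value, the part of $\overline Y$ above $C_I$ is the real oriented blow-up of $C_I$ along $\cM_I^{\theta^0}$. It is a manifold with boundary $\cM_I^{\theta^0}\times S^{m-1}$. By Lemma \ref{lem_pos}, this boundary contributes $\pm\mu_I^{\theta^0}(f)$ to \eqref{eq_stokes}.

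The other pieces $Z_a$ over $\mathfrak c$ have a small node. After subdividing, either $\theta=\theta^0$ on $Z_a$, or $\theta\neq\theta^0$ everywhere on $Z_a$. The form $\eta_{f,\alpha}$ vanishes on $Z_a$ by Theorem \ref{thm_vanish}(i) in the first case, and by Theorem \ref{thm_vanish}(ii) in the second. Hence $c(f)=\pm\mu_I^{\theta^0}(f)$. Both $c(f)$ and $\mu_I^{\theta^0}(f)$ are non-negative, so they are equal. This proves the first assertion.

If $\cM_I^\theta=\emptyset$ for some $\theta\in\mathfrak c$, then $\theta$ is a regular value, and so $\mu_I^{\mathfrak c}=0$. Conversely, suppose that $\cM_I^\theta\neq\emptyset$. Then the quiver of $I$ is connected, because a proper connected component $L$ would give $\theta(L)=0$. By Lemma \ref{lem_nondeg}, the integral of $\lambda_I$ over the non-empty open set $\Phi^{-1}(\mathfrak c)$ is positive, and so $\mu_I^{\mathfrak c}\neq0$.
\end{proof}

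As in Theorem \ref{thm_A}, we now write $\mu_I^\theta:=\mu_I^{\mathfrak c}$ for all $\theta\in\mathfrak c$.

\subsection{Crossing a wall}
Let $I=L\sqcup R$ with $L,R\neq\emptyset$, and let $\theta^0=(\theta_L,\theta_R)\in\Theta_L\times\Theta_R$ be a point which lies on no other wall of $\Theta_I$. In particular, $\theta_L$ and $\theta_R$ are generic. Denote by $\mu^+$ and $\mu^-$ the measures of the two chambers adjacent to $\theta^0$, on which $\theta(L)>0$ and $\theta(L)<0$ respectively.

\begin{theorem}\label{thm_wall}
We have
\[
\mu^+-\mu^-=\operatorname{sgn}(\omega(L,R))\ \sigma_{|\omega(L,R)|}\,\mu_L^{\theta_L}\,\mu_R^{\theta_R}\,.
\]
In particular, $\mu^+=\mu^-$ if $\omega(L,R)=0$.
\end{theorem}

\begin{proof}
Let $\alpha$ be supported in a small ball around $\theta^0$, with integral $1$ over the wall. By \eqref{eq_fubini} and Theorem \ref{thm_chamber},
\[
\int_{C_I}d\eta_{f,\alpha}=\pm\big(\mu^+(f)-\mu^-(f)\big)\,.
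\]
By Theorem \ref{thm_vanish}(ii) and Lemma \ref{lem_face}, only $F_{L,R}$ contributes to the right-hand side of \eqref{eq_stokes}.

Put $a:=|L|-1$ and $b:=|R|-1$, so that $m=a+b+1$. On $F_{L,R}$, the form $\alpha$ has degree $a$ along $C_L$ and degree $b$ along $C_R$. As these spaces have dimensions $3a$ and $3b$, only one term in the expansion of $\varpi^m$ survives:
\[
\eta_{f,\alpha}=f\Big(\frac{\omega(L,R)}2u+J_L+J_R\Big)\,\frac{\omega(L,R)}{4\pi}u^*\vol\wedge\frac{\varpi_L^a}{a!}\wedge\frac{\varpi_R^b}{b!}\wedge(\Phi_L\times\Phi_R)^*\alpha\,.
\]
We integrate this form using Lemma \ref{lem_pos} and Theorem \ref{thm_chamber} for $L$ and $R$. This gives
\[
\mu^+-\mu^-=\epsilon\,\operatorname{sgn}(\omega(L,R))\ \sigma_{|\omega(L,R)|}\,\mu_L^{\theta_L}\,\mu_R^{\theta_R}\,,
\]
where the sign $\epsilon$ comes from comparing orientations. By Lemma \ref{lem_pos}, and since $S^2\times C_L\times C_R$ is connected, $\epsilon$ depends neither on $\omega$ nor on $\theta^0$.

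To determine $\epsilon$, take a matrix $\omega$ such that the quivers of $L$ and $R$ are connected, and such that $\omega_{ij}>0$ for all $i\in L$ and $j\in R$. Then $\sum_{i\in L}\Phi_i>0$ on $C_I$, and so $\mu^-=0$. By Lemma \ref{lem_nondeg}, we can choose $\theta^0$ so that $\mu_L^{\theta_L}$ and $\mu_R^{\theta_R}$ are non-zero. As $\mu^+\geq0$, we conclude that $\epsilon=1$.
\end{proof}

\section{Flow trees, bound states and log curves}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Part (i) is contained in Theorem \ref{thm_chamber}.

For (ii), note that $w_I(L)=\omega(L,I\setminus L)$. So every wall through $-w_I$ has $\omega(L,I\setminus L)=0$. Two generic points close to $-w_I$ can be joined by a path which crosses only such walls, one at a time. By Theorem \ref{thm_wall}, the measure does not change along this path.

For (iii), let $\theta$ be very generic, and follow the half-line $\theta-tw_I$ for $t\geq0$. It meets the wall of a splitting $I=L\sqcup R$ exactly when $\omega(L,R)\neq0$ and $t_{L,R}:=\theta(L)/\omega(L,R)>0$. At time $t_{L,R}$ it passes through a point $(\theta_L,\theta_R)$ on no other wall, and it leaves the side on which $\theta(L)$ has the sign of $\omega(L,R)$. For large $t$, the point $(\theta-tw_I)/t$ is generic and close to $-w_I$, and so the measure is $\mu_I^*$. By Theorem \ref{thm_wall},
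\begin{equation}\label{eq_rec}
\mu_I^\theta=\mu_I^*+\sum_{\{L,R\}\,:\ t_{L,R}>0}\sigma_{|\omega(L,R)|}\,\mu_L^{\theta_L}\,\mu_R^{\theta_R}\,.
\end{equation}
The points $\theta_L$ and $\theta_R$ are again very generic. Now \eqref{eq_main} follows by induction on $|I|$: the first term of \eqref{eq_rec} corresponds to the tree with one vertex, and the term $\{L,R\}$ to the trees whose root has children $L$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
By Theorem \ref{thm_chamber}, both (i) and (ii) are equivalent to $\mu_I^{\mathfrak c}\neq0$. By the same theorem, a subset $S$ is an attractor cluster if and only if $\mu_S^*\neq0$. A convolution of non-zero positive measures is non-zero. So the non-zero terms of \eqref{eq_main} are exactly those indexed by trees whose leaves are attractor clusters.

Hence $\mu_I^{\mathfrak c}\neq0$ implies (iv), which implies (iii). Conversely, for a fixed splitting tree the conditions $t_S>0$ are open in $\theta$. So if (iii) holds, then it holds at a very generic point of $\mathfrak c$, and \eqref{eq_main} gives $\mu_I^{\mathfrak c}\neq0$.
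\end{proof}

\begin{corollary}\label{cor_mono}
Let $s>0$, and suppose that $\theta$ and $\theta+sw_I$ are generic. Then $\mu_I^{\theta+sw_I}\geq\mu_I^\theta$. In particular, if Denef's equations have a solution for $\theta$, then they have one for $\theta+sw_I$.
\end{corollary}

\begin{proof}
After a small perturbation of $\theta$, which changes neither chamber, the segment from $\theta$ to $\theta+sw_I$ crosses the walls one at a time. By Theorem \ref{thm_wall}, each crossing adds a non-negative measure.
\end{proof}

\subsection{Attractor clusters}
Part (i) of the next proposition is a variant of a result of Descombes and Pioline \cite[\S 2.2]{DP}.

\begin{proposition}\label{prop_clusters}
Let $S\subset I$ with $|S|\geq2$.
\begin{itemize}
\item[(i)] If $S$ is an attractor cluster, then its quiver is strongly connected.
\item[(ii)] If $\Phi_S$ is a submersion at some scaling solution, then $S$ is an attractor cluster.
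\item[(iii)] If the quiver of $S$ is connected and $w_S=0$, then $S$ is an attractor cluster.
\end{itemize}
Moreover, if $S$ is an attractor cluster, then $\cM_S^\theta\neq\emptyset$ for every generic $\theta$.
\end{proposition}

\begin{proof}
The quiver of an attractor cluster is connected. If it is not strongly connected, there exists $L\subset S$ such that $\omega_{ij}\geq0$ for all $i\in L$ and $j\in S\setminus L$, and $\omega(L,S\setminus L)>0$. Then $\sum_{i\in L}\Phi_i>0$ on $C_S$, whereas $\theta(L)<0$ near $-w_S$. This proves (i).

In case (ii), the image of $\Phi_S$ is a cone containing a neighborhood of $0$, and so it is all of $\Theta_S$. In case (iii), $\mu_S^\theta=\mu_S^*$ in every chamber, and this measure is non-zero by Lemma \ref{lem_nondeg}. The last assertion follows from the inequality $\mu_S^\theta\geq\mu_S^*$ in \eqref{eq_rec} and from Theorem \ref{thm_chamber}.
\end{proof}

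\subsection{Volumes and log curves}
Let $Q$ be a quiver with vertex set $Q_0$, and let $\omega$ be its skew-symmetric form on $N=\mathbb Z^{Q_0}$. Fix a decomposition $\gamma=\gamma_1+\dots+\gamma_r$ of a dimension vector, such that none of $\gamma,\gamma_1,\dots,\gamma_r$ lies in the kernel of $\omega$. Fix also a stability parameter $\theta\in\gamma^\perp$ which is general in the sense of \cite{AB}. We set
\[
I:=\{1,\dots,r\}\,,\qquad\omega_{ij}:=\omega(\gamma_i,\gamma_j)\,,\qquad\theta_i:=\theta(\gamma_i)\,,
\]
and we assume that $(\theta_i)_{i\in I}$ is generic in $\Theta_I$. This holds if no proper partial sum of the $\gamma_i$ is proportional to $\gamma$.

Let $F_r^\theta(\gamma_1,\dots,\gamma_r)$ be the universal coefficient in the expansion of DT invariants in terms of attractor invariants \cite[\S 0.1]{AB}. We use two results of Arg\"uz and Bousseau. The first is the flow tree formula \cite[Theorem 5.6]{ABflow}, in the form recalled in \cite[\S 4.2]{AB}:
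\begin{equation}\label{eq_F}
F_r^\theta(\gamma_1,\dots,\gamma_r)=\sum_T\prod_{S\text{ interior}}|\omega(S',S'')|\,,
\end{equation}
where $T$ runs over the complete flow trees whose root is a fixed small general perturbation of $(\theta_i)_{i\in I}$. The second is the main theorem of \cite[\S 0.4]{AB}, which gives
\begin{equation}\label{eq_GW}
F_r^\theta(\gamma_1,\dots,\gamma_r)=\frac{\prod_i|\gamma_i|}{|\gamma|}\sum_hk_{\widetilde\rho_h}N^{\mathrm{toric}}_{\widetilde\rho_h}(X_\Sigma)\,.
\end{equation}
Here $|\cdot|$ denotes divisibility in $N$, and $h$ runs over the attractor flow trees in $\mathrm{Hom}(N,\RR)$ with root $\theta$. The number $k_{\widetilde\rho_h}$ is a lattice index, and $N^{\mathrm{toric}}_{\widetilde\rho_h}(X_\Sigma)$ counts genus $0$ log curves, of tropical type determined by $h$, in a toric variety $X_\Sigma$ adapted to the $\gamma_i$.

\begin{corollary}\label{cor_curves}
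In this situation,
\[
V_I^\theta\ \geq\ \frac{\prod_i|\gamma_i|}{|\gamma|}\sum_hk_{\widetilde\rho_h}N^{\mathrm{toric}}_{\widetilde\rho_h}(X_\Sigma)\,.
\]
In particular, if one of these log curves exists, then Denef's equations have a solution. If the only attractor clusters are the singletons, for example if the quiver of $I$ has no oriented cycles, then equality holds and the converse is also true.
\end{corollary}

\begin{proof}
Take total masses in \eqref{eq_main}. By \eqref{eq_F} and \eqref{eq_GW}, the complete trees contribute the right-hand side. The other terms are non-negative, and they vanish if all attractor clusters are singletons. The assertions about existence follow from Theorem \ref{thm_chamber}.
\end{proof}

\begin{remark}
The measure $\mu_I^\theta$ also contains the refined flow tree coefficients. Indeed, for $y=e^{\hbar/2}$,
\[
\int e^{\hbar J_3}\,d\sigma_a=\frac{y-y^{-1}}{\hbar}\cdot\frac{y^a-y^{-a}}{y-y^{-1}}\,.
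\]
So, up to the factor $((y-y^{-1})/\hbar)^m$, the Laplace transform of the contribution of complete trees to \eqref{eq_main} is obtained from \eqref{eq_F} by replacing each $|\omega(S',S'')|$ with the corresponding quantum integer.
\end{remark}

\subsection{Positivity of the entropy function}
In supergravity \cite{D00,DM}, the charges $\gamma_i$ lie in a symplectic vector space $(\Lambda,\langle\,,\rangle)$, and the moduli at infinity are encoded by a vector $H_\infty\in\Lambda$. One has $\omega_{ij}=\langle\gamma_i,\gamma_j\rangle$ and $\theta_i=\langle H_\infty,\gamma_i\rangle$. The fields attached to a solution $x$ of \eqref{eq_denef} are built from the harmonic function
\[
H(z)=H_\infty+\sum_i\frac{\gamma_i}{|z-x_i|}\,.
\]
They are defined provided that $H$ takes its values in the open cone $\cD\subset\Lambda$ on which the entropy function is positive. We finish by showing that this holds near a point $H_0$ where all central charges are aligned, if each constituent exists there as a single black hole.

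\begin{proposition}\label{prop_sugra}
Let $\cD\subset\Lambda$ be an open cone. Suppose that $\langle H_0,\gamma_i\rangle=0$, and that $\cD$ contains the closed segment from $H_0$ to $\gamma_i$, for all $i\in I$. Let $H_1\in\Lambda$ be such that $\theta:=(\langle H_1,\gamma_i\rangle)_{i\in I}$ is a generic point of $\Theta_I$, and is the root of a flow tree whose leaves are attractor clusters. Then, for $H_\infty=H_0+\varepsilon H_1$ with $\varepsilon>0$ small enough, Denef's equations have a solution for which $H$ takes its values in $\cD$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_B}, there exists $x\in\cM_I^\theta$. Then $x/\varepsilon$ solves the equations for $H_\infty$. Let $z\in\RR^3$ be distinct from the centers, and let $x_i/\varepsilon$ be a nearest center. Every other center is at distance at least $\min_{j\neq k}r_{jk}/(2\varepsilon)$ from $z$. So $H(z)=H_0+t\gamma_i+O(\varepsilon)$ for some $t>0$, uniformly in $z$. Hence $H(z)/(1+t)$ is within $O(\varepsilon)$ of the segment from $H_0$ to $\gamma_i$, which is a compact subset of $\cD$.
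\end{proof}

\end{document}
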